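# The compactification of nonabelian de Rham cohomology: open varieties, singular fibers and non-reductive groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A family of flat connections depending on a parameter $t$ may fail to have a limit at $t=0$ because the connection acquires a pole, or because the variety degenerates. The nonabelian Hodge filtration deals with the first difficulty. One multiplies the connection by a power of $t$, obtaining a $\lambda$-connection with $\lambda\to0$, and takes the limit as a Higgs bundle. In this way Simpson [S, Theorem 11.3] constructs a natural compactification $\overline M_{DR}(X/S,G)$, proper over $S$, when $X\to S$ is smooth and projective and $G$ is reductive. Its points at infinity are the non-nilpotent semistable Higgs bundles with vanishing Chern classes, up to scale.

This theorem assumes that the fibers are compact, that they are smooth, and that the group is reductive. We determine what becomes of it without each of these hypotheses.

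For open fibers the conclusion persists. In every dimension and for every reductive $G$, the moduli space of semistable logarithmic $G$-connections with vanishing Chern classes has a proper compactification by logarithmic principal Higgs bundles (Theorem 5.2).

For singular fibers, the total space compactification of [S, §11] uses torsion-free sheaves and is therefore limited to $GL(n)$. We show that such sheaves are not needed for taking limits. Take any one-parameter normal crossings degeneration and any reductive $G$. After a base change, and after rescaling the connection, a flat $G$-bundle on the generic fiber extends to a principal $G$-bundle with logarithmic $\lambda$-connection on the normalized family, regarded as an orbifold. The limit is non-nilpotent, and it is semistable with vanishing Chern classes on each component of the special fiber (Theorem 4.2). No blowing up is needed, and the degree of the base change does not depend on the bundle. The limits live in a separated moduli space, a nonabelian Néron model for Simpson's compactification. This space need not be proper over the singular fiber, even for $G=\mathbf G_m$.

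Reductivity cannot simply be dropped, and we find the exact hypothesis (Theorem 6.1). Limits of arbitrary one-parameter families exist if and only if some central cocharacter of a Levi subgroup acts with positive weights on the unipotent radical. Simpson asks in [S, §10] whether at least the limits of $\mathbf G_m$-orbits exist for all groups, and expects that they do. They do not, for example for $SL(2)\ltimes\mathbf C^2$. We classify the groups for which they exist.

$$\ast\qquad\qquad\ast\qquad\qquad\ast$$

For smooth families, the compactification has been studied further by de Cataldo [dC] on the Dolbeault side. For curves, see Felisetti and Mauri [FM] on projectivity, de Cataldo and Zhang [dCZ] on arbitrary characteristic, and Fernandez Herrero and Zhang [FZ] on poles and reductive groups. For $GL(n)$, our statement about smooth open fibers can also be obtained by combining [S, Theorem 11.5] with Langer's local freeness theorem [La2].

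The closest work on singular fibers concerns curves. Balaji, Barik and Nagaraj [BBN] and Ben-Bassat, Das and Pantev [BDP] degenerate Higgs vector bundles by inserting rational chains. Solis [So] extends $G$-bundles, with no semistability condition, over chains of orbifold curves. Chiodo [Ch] describes the Néron model of a Jacobian by line bundles on orbifold curves, which is the abelian prototype of our result.

The functional used below is an algebraic form of Donaldson's functional. A related non-archimedean Narasimhan–Seshadri statement for bundles on curves is conjectured in [Zh]. Our passage from $GL(n)$ to $G$ adapts the use of flat closures and buildings by Balaji and Seshadri [BS].

$$\ast\qquad\qquad\ast\qquad\qquad\ast$$

In §2 we describe the orbifold models and the results which we quote. In §3 we construct limits of vector bundles by maximizing a second Chern number, and in §4 we pass to principal bundles. The moduli spaces are constructed in §5, and non-reductive groups are treated in §6. We close with an open problem. Algebraic groups are defined over $\mathbf C$ and need not be connected.

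## 2. Semiharmonic bundles on orbifold models

Put $R_r=\mathbf C[[t^{1/r}]]$, with fraction field $K_r$ and valuation $v(t)=1$, and put $R=R_1$, $K=K_1$. We consider two kinds of families $\mathcal X\to S$, of relative dimension $d\ge1$ and with geometrically connected fibers.

**(A)** The morphism is smooth and projective, $S$ is of finite type over $\mathbf C$, and $B\subset\mathcal X$ is a relative simple normal crossings divisor.

**(B)** Start with a regular scheme $X$, flat and projective over $R$, with special fiber $\sum m_iY_i$. Let $B$ be a reduced divisor, flat over $R$, such that $B+\sum Y_i$ has simple normal crossings. For $r$ divisible by all $m_i$, form the stack of $(r/m_i)$-th roots of the $Y_i$. On it the divisor of $t$ is $r$ times a reduced divisor, so adjoining $t^{1/r}$ and normalizing gives an étale cover $\mathcal X_r$. The family is $\mathcal X_r\to\operatorname{Spec}R_r$.

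In both cases $B$ may be empty. We fix a relatively ample divisor $H$, which in case (B) comes from $X$.

The stack $\mathcal X_r$ is regular, with étale charts $t^{1/r}=y_1\cdots y_k$. Its coarse space is the normalization of $X\otimes R_r$. Its special fiber is reduced with smooth components, and stabilizers occur only where these meet. The map $\mathcal X_{rN}\to\mathcal X_r$ is given in charts by $y\mapsto y^N$. It is flat of degree $N$, and birational on each component of the special fiber. If $X$ is smooth over $R$, then $\mathcal X_r=X\otimes R_r$.

Kawamata's covering construction uses only Bertini's theorem, so it applies to $X$. After the étale cover above, it gives a finite flat surjection
$$p:X'\to\mathcal X_r$$
from a connected regular projective $R_r$-scheme. The special fiber of $X'$ is reduced and has simple normal crossings together with $p^{-1}B$. Intersection numbers may be computed on $X'$ and divided by $\deg p$.

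*Logarithmic $\lambda$-connections*

Let $\Omega$ be the locally free sheaf of relative logarithmic differentials, with poles along $B$ and, in case (B), along the special fiber. A *component* will mean an irreducible component $Y$ of a geometric fiber. We have $\Omega|_Y=\Omega^1_Y(\log D_Y)$, where $D_Y$ is cut out by $B$ and the other components.

For an $S$-scheme $T$ and $\lambda\in\mathcal O(T)$, a *$\lambda$-connection* on $\mathcal X_T$ is an operator $\nabla:E\to E\otimes\Omega$ with $\nabla(fe)=f\nabla e+\lambda e\otimes df$ and $\nabla^2=0$. Maps and subsheaves compatible with $\nabla$ are called *horizontal*. Semistability means slope semistability, tested on horizontal subsheaves.

Adapting a term of [S2], we call $(E,\nabla)$ *semiharmonic* if $E$ is locally free and its restriction to every component is semistable with vanishing rational Chern classes. Flat bundles on smooth projective varieties are semiharmonic, as are logarithmic connections with nilpotent residues. A $\lambda$-connection on a fiber is *nilpotent* if $\lambda=0$ and the Higgs field is nilpotent on every component.

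**Theorem 2.1** *Let $Y$ be a smooth projective variety of dimension $d$ in characteristic zero, with a simple normal crossings divisor. Let $E$ be a torsion-free semistable logarithmic $\lambda$-connection of degree zero.*

1. *If $d\ge2$ then $\mathrm{ch}_2(E)H^{d-2}\le0$, and in case of equality $E^{**}$ is semiharmonic.*
2. *If $E$ is semiharmonic and $F\subset E$ is saturated, horizontal and of degree zero, then $F$ and $E/F$ are semiharmonic.*
3. *Tensor products of semiharmonic bundles are semiharmonic.*

*Proof:* Parts 1 and 2 follow from the Hodge index theorem, the Bogomolov inequality of [La2, §1.1] and [La2, Theorem 2.1]. These are stated for liftable pairs in large characteristic, and pass to characteristic zero by spreading out. Part 3 is the tensor product theorem of [SW]. See also [Mo] for the analytic theory. $\Box$

Semistability is preserved and detected by finite covers in characteristic zero. Using $p$, the theorem therefore holds on orbifold components too. Part 2 has two consequences. A horizontal map between semiharmonic bundles on a fiber has constant rank. On a smooth projective variety, semiharmonic bundles are Gieseker semistable.

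A $\lambda$-connection on a principal $G$-bundle $P$ is a functorial system of $\lambda$-connections on the associated bundles $P(W)$, compatible with tensor products. It is semiharmonic, or nilpotent, if all the $P(W)$ are. For reductive $G$, one faithful representation suffices to test this. In general both conditions depend only on $P/U$, where $U$ is the unipotent radical.

*Families over a discrete valuation ring*

Let $A$ be a discrete valuation ring over $S$ with uniformizer $\pi$, and fix $\lambda\in A$. The subscripts $\eta$ and $0$ denote the generic and closed fibers.

**Lemma 2.2** *Let $E,E'$ be semiharmonic on $\mathcal X_A$, and let $u:E_\eta\to E'_\eta$ be horizontal and nonzero.*

1. *Some $\pi^ku$ is regular and nowhere zero. In particular, if $x$ is a section of $\mathcal X_A$, then $u$ is regular as soon as $x^*u$ is.*
2. *If $u$ is an isomorphism, it is locally $\mathrm{diag}(\pi^{b_1},\dots,\pi^{b_n})$ in suitable bases, with constant exponents. Identify the generic fibers by $u$. Then the images $F^k$ of $E\cap\pi^kE'$ in $E_0$ are horizontal subbundles with semiharmonic graded pieces.*

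*Proof:* Choose $k$ so that $\pi^ku$ is regular and not divisible by $\pi$. Its restriction to the geometric closed fiber is nonzero. That fiber is reduced and connected, so the restriction has constant positive rank. This proves 1.

Applying this to the $\bigwedge^ju$, we see that the $j\times j$ minors of $u$ generate the same fractional ideal as a power of $\pi$. Row and column operations give the diagonal form, so the $F^k$ are subbundles. Define $F'^k\subset E'_0$ symmetrically. Then $\mathrm{gr}_F^k\cong\mathrm{gr}_{F'}^{-k}$, so on each component
$$0\ge\deg F^k=\deg(E'_0/F'^{\,1-k})\ge0.$$
Now apply Theorem 2.1(2). $\Box$

**Lemma 2.3** *Let $E$ be a vector bundle with $\lambda$-connection on $\mathcal X_A$, with $E_0$ semiharmonic. Then $E$ is semiharmonic. If $Q_\eta$ is a semiharmonic quotient of $E_\eta$, then the image $Q$ of $E$ in $Q_\eta$ and the kernel of $E\to Q$ are semiharmonic.*

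*Proof:* Pulling back by $p$, we may assume that $\mathcal X$ is a scheme. Begin with any horizontal quotient $Q_\eta$ having the same rank $q$ on all components. Its degree is $(d-1)!$ times the coefficient of $k^{d-1}$ in $\chi(Q_\eta(k))-q\chi(\mathcal O(k))$.

The sheaf $Q$ is flat over $A$. Its geometric closed fiber $Q_0$ therefore has the same Hilbert polynomial, and has rank $q$ on each component $Y_i$. Write $Q_0|_{Y_i}$ modulo torsion as $Q_i=E|_{Y_i}/F_i$. By semistability, $\deg Q_i\ge0$.

The kernel of $Q_0\to\bigoplus Q_i$ has dimension less than $d$, and the cokernel is supported on the double locus. At the generic point of an irreducible component $\Sigma$ of $Y_i\cap Y_j$, the cokernel is $E|_\Sigma/(F_i+F_j)$, of length $l_\Sigma\le q$. Comparison with $\mathcal O\to\bigoplus\mathcal O_{Y_i}$ gives
$$\deg Q_\eta\ \ge\ \sum_i\deg Q_i+\sum_\Sigma(q-l_\Sigma)\,\Sigma\cdot H^{d-1}\ \ge\ 0.\tag{1}$$
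By specialization we also have
$$\mathrm{ch}_k(E_\eta)H^{d-k}=\sum_i\mathrm{ch}_k(E|_{Y_i})H^{d-k}.\tag{2}$$
If the generic fiber is smooth, these formulas and Theorem 2.1(1) show that $E_\eta$ is semiharmonic. Otherwise the family $\mathcal X_A$ is constant, and we apply this argument to each component.

Now let $Q_\eta$ be semiharmonic. Then equality holds in (1), so the $F_i$ are semiharmonic subbundles which agree on the double locus. They glue to a subbundle $F\subset E_0$, and $Q_0$ surjects onto $E_0/F$. Both sheaves have Hilbert polynomial $q\chi(\mathcal O(k))$, so they are equal. By flatness $Q$ is locally free, and the lemma follows. $\Box$

## 3. Langton theory on a singular fiber

Fix a family $\mathcal X=\mathcal X_e$ of type (B). Until Theorem 4.2 we rename its base ring $R$ and its uniformizer $t$, so that the special fiber is a reduced divisor $\sum Y_i$. *Base change of degree $N$* means passage to $\mathcal X^{(N)}=\mathcal X_{eN}$.

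Let $(E_K,\nabla)$ be a vector bundle of rank $n$ with $\lambda$-connection on the generic fiber. If $\lambda\in R$, a *model* is a reflexive extension $E$ to which $\nabla$ extends. Let $A_i$ be the local ring at the generic point of $Y_i$. By reflexivity, giving a model amounts to giving a $\nabla$-stable $A_i$-lattice in the generic stalk of $E_K$ for each $i$. The sheaves $E|_{Y_i}$ are torsion-free.

*The scale*

Choose étale coordinates $z_1,\dots,z_d$ over $R$ in $A_i$, and let $D_j=\nabla_{\partial/\partial z_j}$. These operators commute with each other and with $t$. If $v(\lambda)>0$, a model has nilpotent reduction along $Y_i$ if and only if

$(\ast)$ for every $j$ and all lattices $M,M'$, we have $D_j^kM\subset M'$ for $k\gg0$.

Thus nilpotence depends neither on the model nor on base change. In particular, if $\nabla$ has a model and $v(c)>0$, then every model of $c\nabla$ has nilpotent special fiber. These remarks hold over any discrete valuation ring.

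**Lemma 3.1** *Suppose that $(E_K,\nabla)$ is not nilpotent. After base change of degree $n!$, there is $c\in K^*$ such that $(E_K,c\nabla)$ has a model with non-nilpotent special fiber. The number $v(c)$ is unique.*

*Proof:* For each $i$, each $j$ and each $w$ in a basis of the generic stalk, write the first linear relation
$$D_j^lw=\sum_{k<l}b_kD_j^kw.$$
Scaling by $c$ replaces $\lambda$ by $c\lambda$ and $b_k$ by $c^{l-k}b_k$. By hypothesis these elements are not all zero. We may therefore scale so that the minimum of $v(\lambda)$ and all the numbers $v_{A_i}(b_k)/(l-k)$ is zero.

Each module $\sum_{k<l}A_iD_j^kw$ is now $D_j$-stable. Summing over $w$, we see that each $D_j$ preserves a lattice. Hence the $A_i$-span of all $D_1^{k_1}\cdots D_d^{k_d}w$ is a lattice, and it is stable under every $D_j$. This gives a model.

If $v(\lambda)>0$, some $b_k$ is a unit. The corresponding companion matrix has non-nilpotent reduction, so $(\ast)$ fails. Uniqueness follows from the remark before the lemma. $\Box$

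*The second Chern number of a model*

Assume from now on that $(E_K,\nabla)$ is semiharmonic and has a model. We omit the factor $H^{d-1}$ from intersection numbers.

The difference of two $R$-flat extensions $E',E$ of $E_K$ is a class in the Grothendieck group of sheaves supported on the special fiber. Its localized Chern character [Fu, §18.1] gives a vertical divisor $c_1(E',E)$ and a number
$$\Phi(E')-\Phi(E)=\mathrm{ch}_2([E']-[E]).$$
We normalize $\Phi$ to vanish on one model. This number ignores subsets of codimension three. A sheaf $Q$ on $Y_i$ contributes
$$\deg Q-\tfrac12\operatorname{rk}(Q)\,Y_i^2.\tag{3}$$
For a vertical divisor $D$ we have
$$\Phi(E(D))=\Phi(E)+c_1(E)D+\tfrac n2D^2.\tag{4}$$
In particular $\Phi(tE)=\Phi(E)$.

**Lemma 3.2** *The function $\Phi$ is bounded above on the set of models on $\mathcal X$.*

*Proof:* Pulling back by $p$, we may assume that $\mathcal X$ is a projective scheme. Langton's theorem for $\Lambda$-modules ([S, Theorem 10.1], [La1, §5]) gives an $R$-flat extension $F$ of $(E_K,\nabla)$ whose whole special fiber $F_0$ is Gieseker semistable.

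Let $E\subset F$ be a model. Then $Q=F/E$ is an iterated extension of horizontal quotients of $F_0$. So the top two coefficients of its Hilbert polynomial satisfy
$$a_{d-1}(Q)\ge a_d(Q)\,a_{d-1}(F_0)/a_d(F_0).$$
By (3) and Riemann–Roch on the $Y_i$, both $a_d(Q)$ and $(d-1)!\,a_{d-1}(Q)-\mathrm{ch}_2(Q)$ are linear functions of $c_1(F,E)$. Hence
$$\Phi(E)\le\Phi(F)+\ell(c_1(F,E))$$
for a fixed linear form $\ell$. The same computation gives equality for $tF$, so $\ell$ vanishes on the fiber $\sum Y_i$. Multiplying by powers of $t$, we obtain the inequality for every model.

Every model has the form $E(D)$, where $D$ is vertical and $c_1(F,E)$ has coefficients in $[0,n)$. For such $E$ the number $\Phi(E)$ is bounded above. The linear forms $D\mapsto c_1(E)D$ then range over a finite set, and they vanish on the fiber. Finally,
$$\Big(\sum a_iY_i\Big)^2=-\sum_{i<j}(a_i-a_j)^2\,Y_iY_j$$
is negative definite modulo the fiber, which is connected. So (4) is bounded above. $\Box$

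*Fractional modifications*

A *model of level $N$* is a model on $\mathcal X^{(N)}$ invariant under the Galois group $\mu_N$. Extend $\Phi$ to these by dividing the Chern number by $N$. This is compatible with pullback to higher levels.

Let $E$ be a model on $\mathcal X$. Choose flags of saturated horizontal subsheaves, and rational weights,
$$0=F_{i0}\subsetneq F_{i1}\subsetneq\dots\subsetneq F_{is_i}=E|_{Y_i},\qquad 1\ge a_{i1}\ge\dots\ge a_{is_i}\ge0.$$
Take an $A_i$-basis adapted to the flag, and multiply the vectors belonging to $Gr_{ik}=F_{ik}/F_{i,k-1}$ by $t^{-a_{ik}}$. The resulting lattices are $\nabla$-stable. They define a model $E(F,a)$, of any level which clears the denominators.

Every model of level $N$ arises in this way. Indeed an invariant lattice has a basis of $\mu_N$-eigenvectors $t^{-a_j}e_j$, with $e_j$ invariant and $0\le a_j<1$. Its stability says exactly that the lattice spanned by the $e_j$ and the flag defined by the $a_j$ are stable.

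We have the usual formula for a parabolic Chern character (cf. [Mo]):
$$\Phi(E(F,a))=\Phi(E)+\sum_{i,k}a_{ik}\deg Gr_{ik}+q(a),\tag{5}$$
$$q(a)=\tfrac12\sum_{i,k}a_{ik}^2\operatorname{rk}(Gr_{ik})\,Y_i^2+\sum_{i<j}\ \sum_{\Sigma\subset Y_i\cap Y_j}\ \sum_{k,l}a_{ik}a_{jl}\,n^\Sigma_{kl}\deg\Sigma .$$
Here $n^\Sigma_{kl}$ is the dimension of the $(k,l)$ bigraded piece of the two flags at the generic point of the irreducible component $\Sigma$.

To check (5), raise the weights along one component at a time, in steps of $1/N$. The component of $\mathcal X^{(N)}$ over $Y_i$ has self-intersection $Y_i^2/N$. By (3), the $h$-th step for the piece $Gr_{ik}$ therefore adds
$$\frac1N\Big(\deg Gr_{ik}+\frac{h-1/2}{N}\operatorname{rk}(Gr_{ik})\,Y_i^2\Big).$$
Summing over $1\le h\le Na_{ik}$ gives the terms involving $Y_i$ alone. At the generic point of $\Sigma$, the sheaf $E$ is free and has, in a chart, a basis adapted to both flags. This basis shows that the modification along $Y_i$ increases $\deg Gr_{jl}$ by $\sum_{\Sigma,k}a_{ik}n^\Sigma_{kl}\deg\Sigma$. That accounts for the cross terms.

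**Proposition 3.3** *There is $N_0$, depending only on $\mathcal X$, $H$ and $n$, such that the supremum of $\Phi$ over models of all levels is attained at level $N_0$.*

*Proof:* The polytope of weights and the form $q$ in (5) belong to a finite list depending only on $\mathcal X,H,n$. All the coefficients in (5) have bounded denominators.

Choose $C$ with $|q|\le C$ on all these polytopes. The affine part of (5) is largest at a vertex, and vertices give models of level one. Thus $\Phi$ exceeds the bound of Lemma 3.2 by at most $2C$.

Fix $E$ and $F$, and maximize the right side of (5) over real weights. Choose a maximum point in the interior of a face of least possible dimension. The form $q$ is negative semidefinite in the directions of that face. It is in fact definite, since along a null direction the function would stay constant until we reached a smaller face.

A face is obtained by setting some weights equal to each other, to $0$ or to $1$. The remaining coordinates of our point therefore solve a nonsingular linear system. Its matrix belongs to a finite list, and its right side has bounded denominators. By Cramer's rule the point has coordinates in $\frac1{N_0}\mathbf Z$, with $N_0$ as in the statement.

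Thus for every model there is one of level $N_0$ at which $\Phi$ is at least as large. At that level the values of $\Phi$ have bounded denominators and are bounded above, so there is a largest one. $\Box$

**Theorem 3.4** *Every semiharmonic $(E_K,\nabla)$ of rank $n$ which has a model has a semiharmonic model on $\mathcal X^{(N_0)}$.*

*Proof:* Let $E$ be a maximizing model of level $N_0$, and let $E_i$ be its restrictions to the components of the special fiber. The maximal destabilizing horizontal subsheaf $F\subset E_i$ is $\mu_{N_0}$-invariant. Giving it weight $\varepsilon=1/N$ produces a model of level $N_0N$. By (5), applied on $\mathcal X^{(N_0)}$, this changes $\Phi$ by $\varepsilon\deg F/N_0+O(\varepsilon^2)$. Hence $\deg F\le0$.

Formula (2) holds for $E$, because the total space is regular and $E$ is torsion-free. It gives $\sum\deg E_i=0$, so every $E_i$ is semistable of degree zero. If $d=1$ we are done.

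If $d\ge2$, then (2) and Theorem 2.1(1) show that all $\mathrm{ch}_2(E_i)H^{d-2}$ vanish and that the $E_i^{**}$ are semiharmonic. Suppose that the sheaves $T_i=E_i^{**}/E_i$ are not all zero, and let $k$ be the least codimension of their supports. Then
$$0=\sum_i\mathrm{ch}_k(E_i)H^{d-k}=-\sum_i\mathrm{ch}_k(T_i)H^{d-k}<0,$$
a contradiction. So the $E_i$ are semiharmonic of rank $n$, and $E$ is locally free. $\Box$

## 4. Limits of principal bundles

**Proposition 4.1** *Let $G\subset GL(V)$ be reductive, and let $P$ be a semiharmonic $G$-bundle on the generic fiber of $\mathcal X$. Suppose that $P(V)$ has a semiharmonic model $E$. Then $P$ extends to a semiharmonic $G$-bundle after a base change whose degree depends only on $G$.*

*Proof:* Choose a section $x$ through a smooth point of the special fiber. Torsors under connected groups over $K$ are trivial, by Steinberg's theorem. So after base change of degree $|\pi_0G|$ we may trivialize $x^*P$. Then $x^*P(W)=W$ for every representation $W$ of $G_K$.

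Call a lattice in $W$ *attained* if it is the fiber at $x$ of a semiharmonic model of $P(W)$. The lattice $M=x^*E$ is attained. By Theorem 2.1(3) and Lemma 2.3, attained lattices are closed under direct sums, tensor products and duals, under images in quotient representations, and under intersections with subrepresentations.

Let $\mathcal G$ be the closure of $G_K$ in $GL(M)$. It is a flat group scheme, and it is smooth because the residue characteristic is zero. We claim that every $\mathcal G$-stable lattice $M'$ is attained. The algebra $R[\mathcal G]$ is generated by the matrix coefficients of $M$ and $M^*$. It is therefore an increasing union of attained lattices $C_k$ in subrepresentations of $K[G]$. For large $k$, the coaction embeds $M'_K$ equivariantly in $M'_K\otimes C_k$, where the first factor has trivial action. The counit shows that $M'$ is the inverse image of $M'\otimes C_k$. This proves the claim, which also holds after any base change.

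The group $G(K)$ acts on the extended Bruhat–Tits building of the identity component $G^0$ [Ti]. The stabilizer of the standard point $o$ is $G(R)$. The bounded subgroup $\mathcal G(R)$ fixes the barycenter of a facet in the semisimple factor of the building. In the central factor it fixes the barycenter of the orbit of $o$, whose size divides $|\pi_0G|$. So it fixes a point of $h(o+\frac1bX_*(T))$, where $h\in G^0(K)$, $T$ is a maximal torus, and $b$ depends only on $G$. Over $K_b$ this point lies in the orbit of $o$. Hence
$$\mathcal G(R)\subset g\,G(R_b)\,g^{-1}\qquad\text{for some }g\in G(K_b).$$

Let $W$ be a complex representation of $G$. The matrix coefficients of the lattice $gW_{R_b}$ take integral values on $\mathcal G(R)$. This group surjects onto the special fiber of $\mathcal G$, which is reduced, so these coefficients lie in $R_b[\mathcal G]$. Thus $gW_{R_b}$ is attained by a model $E_W$.

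By Lemma 2.2(1), morphisms of representations and the tensor isomorphisms extend to the $E_W$. Exact sequences of representations split, so $W\mapsto E_W$ is an exact tensor functor. It defines the required principal bundle with $\lambda$-connection. $\Box$

We return to the notation of §2. Applying Lemma 3.1 and Theorem 3.4 to a faithful associated bundle, and then Proposition 4.1, we obtain the following theorem.

**Theorem 4.2** *Let $G$ be reductive, let $(X,B)$ be as in (B), and let $e$ be a multiple of the $m_i$. There is a multiple $r$ of $e$, depending only on $X,H,G,e$, with the following property.*

*Let $(P,\nabla)$ be a semiharmonic, non-nilpotent $G$-bundle with $\lambda$-connection on $X_{K_e}$, for example any flat $G$-bundle without poles. Then there is $c\in K_r^*$ such that $(P,c\nabla)$ extends to a semiharmonic principal $G$-bundle with $c\lambda$-connection on $\mathcal X_r$ whose special fiber is not nilpotent. The number $v(c)$ is uniquely determined.* $\Box$

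## 5. Compactification of $M_{DR}$

Let $\mathcal X\to S$ be of type (A) or (B), and let $G$ be reductive. Let $\mathcal M_{Hod}(G)\to S\times\mathbf A^1$ be the stack of semiharmonic $G$-bundles with $\lambda$-connection. The group $\mathbf G_m$ acts by scaling $\nabla$.

We use the criterion of [AHH, Theorem A]. In characteristic zero, a stack of finite type with affine diagonal over a noetherian base has a separated good moduli space if it is $\Theta$-reductive and S-complete.

**Proposition 5.1** *The stack $\mathcal M_{Hod}(G)$ has a separated good moduli space $M_{Hod}$ of finite type over $S$. The non-nilpotent objects are the inverse image of an open subspace $M^*_{Hod}$, on which $\mathbf G_m$ acts properly.*

*Proof:* First take $G=GL(n)$. Vector bundles with $\lambda$-connection on the proper flat family $\mathcal X$ form an algebraic stack, locally of finite type and with affine diagonal.

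Semiharmonicity is an open and bounded condition in case (A), by [S2, I, §3]. The same holds over each of the two points of $S$ in case (B). For this, apply those results on the components of the fibers of $X'$; a bundle is recovered from its pullbacks by gluing and descent data of finite type. The semiharmonic locus is thus constructible and bounded. It is stable under generization by Lemma 2.3, so it is open and of finite type.

For $\Theta$-reductivity we must extend, over a discrete valuation ring $A$, any filtration of the generic fiber with semiharmonic graded pieces. This is Lemma 2.3.

For S-completeness, let $E,E'$ be two families over $A$ with the same generic fiber. We must show that $\bigoplus_k(E\cap\pi^kE')$ is a semiharmonic vector bundle over $A[y,z]/(yz-\pi)$. Its fiber at the origin is $\mathrm{gr}_FE_0$, so this is Lemma 2.2(2). The criterion now applies.

For $G\subset GL(n)$, the quotient $GL(n)/G$ is affine. Reductions of structure group compatible with $\nabla$ are therefore parametrized by an affine morphism of finite type $\mathcal M_{Hod}(G)\to\mathcal M_{Hod}(GL(n))$. It follows that $\mathcal M_{Hod}(G)$ has a good moduli space, affine and of finite type over that for $GL(n)$ [Al].

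The nilpotent locus is defined by the vanishing of $\lambda$ and of the non-leading coefficients of the characteristic polynomial of the Higgs field. These factor through the moduli space, which gives $M^*_{Hod}$.

Finally, suppose that two $A$-points of $M^*_{Hod}$ differ generically by a scalar $c$. After extending $A$, they lift to families whose generic fibers are $(P,\nabla)$ and $(P,c\nabla)$ [AHH, Theorem A.8]. Both closed fibers are non-nilpotent. The remark following $(\ast)$, applied to $c$ and to $c^{-1}$, shows that $c$ is a unit. So the action is proper. $\Box$

By the Keel–Mori theorem, the quotient
$$\overline M_{DR}(\mathcal X/S,G)=M^*_{Hod}/\mathbf G_m$$
is a separated algebraic space of finite type over $S$. Its open subset $\lambda\ne0$ is the moduli space $M_{DR}(\mathcal X/S,G)$ of semiharmonic logarithmic connections. In case (A) with $B=\emptyset$, this is the space of [S, Theorem 11.3].

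**Theorem 5.2** *Let $G$ be reductive.*

1. *In case (A), $\overline M_{DR}(\mathcal X/S,G)$ is a scheme, proper over $S$.*
2. *In case (B), with $e$ and $r$ as in Theorem 4.2, the point defined by any semiharmonic non-nilpotent object on $X_{K_e}$ extends uniquely to a section of $\overline M_{DR}(\mathcal X_r/R_r,G)$. In particular, every $\overline K$-point of the generic fiber extends uniquely for sufficiently divisible $r$.*

*Proof:* Part 2 follows from Theorem 4.2 and separatedness.

In case (A), semistable torsion-free sheaves with vanishing Chern classes are locally free, by the last step of the proof of Theorem 3.4. So for $GL(n)$, the space $M_{Hod}$ is open and closed in the quasiprojective moduli scheme of $\Lambda$-modules of [S2]. Its ample determinant line bundle is $\mathbf G_m$-linearized. For general $G$, the space is affine over this one. Hence $M^*_{Hod}$ is covered by invariant affine open sets, and the quotient is a scheme.

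Properness may be tested on arcs $\operatorname{Spec}\mathbf C[[t]]\to S$. A $K$-point of the quotient lifts to the stack over some $K_e$, and Theorem 4.2 for the pulled-back family extends it. $\Box$

*Caution:* In case (B) one cannot conclude properness, and the orbifold structure is needed. Let $X$ be an elliptic curve degenerating to a triangle of lines, and let $G=\mathbf G_m$. A line bundle of multidegree $(1,-1,0)$ acquires multidegree zero after twisting by $\sum a_iY_i$ only if $a_1-a_2=2/3$. So $r$ must be divisible by $3$. For every $r$, the special fiber of $\overline M_{DR}$ maps onto the group of line bundles of multidegree zero, whose identity component is $\mathbf G_m$.

## 6. The weight property for non-reductive groups

Let $G=L\ltimes U$ be a Levi decomposition of any linear algebraic group. Put $L'=[L^0,L^0]$, and write $\mathfrak l'$ and $\mathfrak u$ for the Lie algebras of $L'$ and $U$.

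Let $X$ be a smooth projective variety over $\mathbf C$. Say that the *weight property* holds for $(X,G)$ if, for every semiharmonic $(P,\nabla)$ on $X$, the orbit $(P,t\nabla)$ extends to a semiharmonic family over some $R_r$. This is the stack form of the property in [S, §10], with ramified base change allowed.

**Theorem 6.1** *Consider the following conditions on $G$.*

*(W) Some central cocharacter $\gamma$ of $L$ has nonnegative weights on $\mathfrak u$, and $L'$ acts trivially on the part of weight zero.*

*(V) Some central cocharacter $\gamma$ of $L$ has positive weights on $\mathfrak u$.*

*There is an integer $g_0$, equal to $2$ if $G$ is connected, for which the following hold.*

1. *Under (W), the weight property holds for every $X$. If (W) fails, it fails for every curve of genus at least $g_0$.*
2. *Under (V), Theorem 4.2 holds for $G$. If (V) fails, then for every curve $X$ of genus at least $g_0$ there is a flat $G$-bundle $(P,\nabla)$ on $X_K$ such that no $(P,c\nabla)$, with $c\in K_r^*$, has a semiharmonic extension over any $R_r$.*

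Condition (V) is the internal grading condition of non-reductive invariant theory [BDHK]. Parabolic subgroups satisfy it. Solvable groups satisfy (W), but $\mathbf G_a$ does not satisfy (V). The group $SL(2)\ltimes\mathbf C^2$ satisfies neither.

We begin with two lemmas.

**Lemma 6.2** *Suppose that a central cocharacter $\gamma$ of $L$ has nonnegative weights on $\mathfrak u$. Write $G=G_0\ltimes U_+$, where $G_0$ is its centralizer. Let $P$ be a $G$-bundle with $\lambda$-connection on the generic fiber of a family $\mathcal X$ of type (B). If $P/U_+$ extends to a $G_0$-bundle with $\lambda$-connection $\mathcal P_0$, then $P$ has an extension $\mathcal P$ with $\mathcal P/U_+\cong\mathcal P_0$.*

*Proof:* Take an affine étale cover $T\to\mathcal X$. Since $U_+$ is unipotent, $P$ reduces to $G_0$ on the generic fiber of $T$. So $(P,\nabla)$ is obtained from $\mathcal P_0$ by a cocycle $u$ with values in $\mathcal P_0(U_+)$ and a form $\alpha$ with values in $\mathcal P_0(\mathfrak u_+)$. These live on the generic fibers of $T\times_{\mathcal X}T$ and $T$.

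The element $\gamma(t^k)$ is central in $G_0$ and constant along the fibers. Conjugating $u$ and $\alpha$ by it therefore does not change the isomorphism class of $(P,\nabla)$. For large $k$ it makes $\log u$ and $\alpha$ regular. $\Box$

**Lemma 6.3** *Let $\mathcal Q,\mathcal Q'$ be semiharmonic $L$-bundles on $X\otimes R_r$ with the same generic fiber, such that $\mathcal Q(\mathfrak l')=\mathcal Q'(\mathfrak l')$. Then $\mathcal Q'=\nu(t^{1/r})\mathcal Q$ for a central cocharacter $\nu$ of $L^0$ which is invariant under the monodromy of the cover $\mathcal Q/L^0$.*

*Proof:* The étale covers $\mathcal Q/L^0$ and $\mathcal Q'/L^0$ agree generically, so they are equal. On a connected component of this cover, both bundles reduce to $L^0$.

Along a section, the Cartan decomposition expresses their relative position by a cocharacter $\nu$. The hypothesis makes $\nu$ central. By Lemma 2.2(1), the equality $\mathcal Q'=\nu(t^{1/r})\mathcal Q$ then holds on the whole component. It determines $\nu$, which is therefore invariant under deck transformations. $\Box$

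*Proof of Theorem 6.1, sufficiency:* Under (V) we have $G_0=L$. Apply Theorem 4.2 to $P/U$, and then Lemma 6.2.

Under (W), Lemma 6.2 allows us to replace $G$ by $G_0$, so that $L'$ centralizes $U$. Put $\bar L=L/L'$. Then $L'$ is normal in $G$, and $G=L\times_{\bar L}(G/L')$.

The constant bundle $P/L'$, with the operator $t\nabla$, is semiharmonic over $R$. Indeed, on a finite étale cover its associated bundles are iterated extensions of line bundles with vanishing rational Chern class. On the other hand, the vector bundles associated to $(P/U,t\nabla)$ have constant models. So Theorem 3.4 and Proposition 4.1 give a semiharmonic extension $\mathcal Q$ of $(P/U,t\nabla)$.

By Lemma 6.3 for $\bar L$, the two induced $\bar L$-bundles differ by a monodromy-invariant cocharacter of $\bar L^0$. After a further base change, this lifts to an invariant cocharacter of the center of $L^0$. Modifying $\mathcal Q$ by the lift makes the two $\bar L$-bundles agree. The fiber product is then the required extension.

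*Necessity:* Let $\phi:SL(2)\to L$ be a principal homomorphism. All such are conjugate under $L^0$, so the centralizer of $\phi$ meets every connected component of $L$. It contains a finite subgroup $\Gamma$ which does so too; take $\Gamma$ trivial if $G$ is connected. Let $g_0\ge2$ bound the number of generators of $\Gamma$. Let $X$ be a curve of genus at least $g_0$, and choose a surjection $\pi_1(X)\to\Gamma$.

Let $\mathbf V$ be a uniformizing $SL(2,\mathbf R)$ local system, with Hodge subbundle $\kappa$ and quotient $\kappa^{-1}$, where $\kappa^2=\Omega^1_X$. The map $SL(2)\times\Gamma\to L$ gives a flat $L$-bundle $(Q,D)$.

Decompose $\mathfrak u/[\mathfrak u,\mathfrak u]$ into irreducible $L$-modules $W_j$, and lift these into $\mathfrak u$. The connected center of $L$ acts on $W_j$ by a character $\chi_j$. Choose an $SL(2)\times\Gamma$-summand $\mathrm{Sym}^{n_j}\otimes\sigma_j$ of $W_j$ with $n_j$ maximal. The principal $\mathfrak{sl}_2$ generates $\mathfrak l'$ as an ideal, so $n_j=0$ exactly when $L'$ acts trivially on $W_j$.

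By Riemann–Roch there is a nonzero
$$\omega_j\in H^0(X,\Omega_X^1\otimes\kappa^{n_j}\otimes\sigma_j^*).$$
As in the Eichler–Shimura decomposition, its conjugate $\bar\omega_j$ is a closed $(0,1)$-form with values in $\mathrm{Sym}^{n_j}\mathbf V\otimes\sigma_j$. The image of $[\bar\omega_j]$ in $H^1(X,\kappa^{-n_j}\otimes\sigma_j)$ is nonzero, since its Serre pairing with $\omega_j$ is a nonzero multiple of $\|\omega_j\|^2$. Put $\alpha=\sum\bar\omega_j$. Then $D\alpha=0$, and $[\alpha,\alpha]=0$ by type.

Let $C^k\mathfrak u$ be the lower central series. Let $\tilde U$ be the unipotent group with the finite-dimensional Lie algebra $\bigoplus_{k\ge1}b^kC^k\mathfrak u\subset\mathfrak u[b]$. Then $D+b\alpha$ defines a flat $L\ltimes\tilde U$-bundle, which is algebraic by GAGA. Substituting $b=\beta\in K^*$ gives a flat $G$-bundle $(P_\beta,\nabla)$ on $X_K$.

Suppose that $(P_\beta,c\nabla)$ has a semiharmonic extension $\mathcal P$ over $R_r$. Then $v(c)\ge0$, and we may assume that $c^{1/2}\in R_r$. The Rees lattice
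$$\mathcal V=c^{-1/2}\kappa+c^{1/2}\mathbf V$$
is an $SL(2)$-model of $(\mathbf V,c\nabla)$. Its special fiber is either a rescaling of the uniformizing connection or the uniformizing Higgs bundle. It induces a semiharmonic $L$-model $\mathcal Q$ of $P_\beta/U$. Since $\phi$ has no invariants in $\mathfrak l'$, the special fiber $\mathcal Q(\mathfrak l')_0$ is polystable and has no nonzero horizontal section.

Compare $\mathcal Q$ with $\mathcal Q'=\mathcal P/U$. Lemma 2.2(2) gives a filtration of $\mathcal Q(\mathfrak l')_0$, compatible with the bracket. By polystability the graded bundle is isomorphic to $\mathcal Q(\mathfrak l')_0$, so it has no nonzero horizontal section.

By the Cartan decomposition, at each point the filtration comes from a cocharacter of $L$. The fibers of the graded bundle are thus semisimple Lie algebras. Its grading derivation is therefore given by a horizontal section, and must vanish. Hence $\mathcal Q(\mathfrak l')=\mathcal Q'(\mathfrak l')$. Lemma 6.3 now gives $\mathcal Q'=\gamma(t^{-1/r})\mathcal Q$, with $\gamma$ central in $L$.

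The bundle $\mathcal P/[U,U]$ defines a class in $H^1(X\otimes R_r,\bigoplus\mathcal Q'(W_j))$ whose generic value is, up to sign, $\beta[\alpha]$. The image of $\mathcal Q'(W_j)$ in $\kappa^{-n_j}\otimes\sigma_j\otimes K_r$ is the constant lattice multiplied by $t^{-\langle\chi_j,\gamma\rangle/r}c^{n_j/2}$. Since $[\bar\omega_j]$ has nonzero image, we conclude that
$$\langle\chi_j,\gamma\rangle/r\ \ge\ \tfrac12n_j\,v(c)-v(\beta)\qquad\text{for all }j.$$

Recall that the $W_j$ generate $\mathfrak u$. If the weight property holds, take $\beta=1$ and $c=t$. Then all the $W_j$ have nonnegative weight, and $L'$ acts trivially on those of weight zero. This gives (W). If some rescaling of $P_{1/t}$ extends, then all the weights are positive, which gives (V). $\Box$

## 7. An open problem: completing the Néron model

Every arc of flat connections coming from the smooth fibers has a limit in one of the spaces $\overline M_{DR}(\mathcal X_r/R_r,G)$. The example in §5 shows that no single one of these spaces need be proper. In that example the missing points are the nodes of a Néron polygon, and they can be represented by line bundles on a blown-up fiber.

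It remains to find, in every dimension and for every reductive group, a proper completion whose added points are principal bundles on modifications of the special fiber. One would then like to know whether the harmonic metrics on nearby fibers converge to harmonic metrics on the polystable objects associated to the limits of Theorem 4.2. This would be a form of the nilpotent orbit theorem sought in [S, §13].
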